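\documentclass[11pt,letterpaper]{amsart}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\ud}{\,\mathrm{d}}

\keywords{Q-curvature, complete conformal metric, logarithmic potential.}
\subjclass{Primary: 53C18, Secondary: 31B30.}

\begin{document}
\title[Obstructions to prescribed Q-curvature along rays]{A short proof of the obstructions to prescribed Q-curvature of complete metrics on $\mathbb{R}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M. Li proved that the Q-curvature of a complete conformal metric on $\mr^n$ with finite total Q-curvature cannot be at least $1$ near infinity. We give a short, self-contained proof of this theorem and of Li's three other obstructions, based on one pointwise bound for the logarithmic kernel along rays. The same bound lowers the barrier from $1$ to $(\log|x|)^{-2}$, and this exponent is sharp.
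\end{abstract}

\section{Introduction}

Which functions are curvatures of metrics in a given conformal class? On the round sphere this is Nirenberg's problem, and the classical obstructions come from the Gauss--Bonnet formula and the Kazdan--Warner identity \cite{KW}. On Euclidean space, further obstructions appear when the metric is required to be complete.

Let $n\geq2$ be even. The Q-curvature of a smooth metric $g=e^{2u}|dx|^2$ on $\mr^n$ is defined by
\begin{equation}\label{eq:Q}
(-\Delta)^{\frac n2}u=Q_ge^{nu}.
\end{equation}
For $n=2$ it is the Gaussian curvature. The metric has \emph{finite total Q-curvature} if $Q_ge^{nu}\in L^1(\mr^n)$, and we then write
$$\alpha:=\frac1{\gamma_n}\int_{\mr^n}Q_ge^{nu}\ud x,\qquad \gamma_n:=\frac{(n-1)!\,|\ms^n|}{2}.$$
Below, ``near infinity'' means outside a compact set. The basic restriction imposed by completeness is the following, which we recall only as background.

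\begin{theorem}
{\bf (Cohn-Vossen \cite{CV}, Huber \cite{Hu}, Chang--Qing--Yang \cite{CQY}, Fang \cite{Fa}, Ndiaye--Xiao \cite{NX})}
Let $g=e^{2u}|dx|^2$ be complete with finite total Q-curvature. If $n=2$, or if the scalar curvature is non-negative near infinity, then $\alpha\leq1$.
\end{theorem}

There is also a pointwise restriction. By the Bonnet--Myers theorem, a complete metric on $\mr^2$ cannot have Gaussian curvature at least $1$. The main theorem of \cite{Li} is an analogue in every even dimension, and our purpose is to prove it simply. (For Bonnet--Myers theorems involving Q-curvature on more general four-manifolds, see \cite{JLW}.) Call a smooth function $f$ on $\mr^n$ \emph{realizable} if $f=Q_g$ for some complete metric $g=e^{2u}|dx|^2$ with finite total Q-curvature.

\begin{theorem}\label{thm:main}
{\bf (Li \cite[Theorem 1.4]{Li})} If $f\geq1$ near infinity, then $f$ is not realizable.
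\end{theorem}

The same argument gives the other obstructions in \cite{Li}. The first is of Kazdan--Warner type.

\begin{theorem}\label{thm:KW}
{\bf (Li \cite[Theorem 1.5]{Li})} If $f>0$ and $x\cdot\nabla f\geq-\frac n2f$ on $\mr^n$, then $f$ is not realizable.
\end{theorem}

\begin{remark}
The constant $\frac n2$ is optimal. Li and Ma \cite{LM} showed that $f$ is realizable whenever it is positive somewhere and $f=O(|x|^{-l})$ with $l>\frac n2$.
\end{remark}

The remaining two concern functions that are negative near infinity.

\begin{theorem}\label{thm:neg}
{\bf (Li \cite[Theorems 1.7 and 1.9]{Li})} Let $c>0$. The function $f$ is not realizable in either of these cases:
\begin{enumerate}
\item[(a)] $f\leq0$ on $\mr^n$, and $f\leq-c|x|^{-n}$ near infinity;
\item[(b)] $f\leq-c|x|^{s}$ near infinity for some $s>0$.
\end{enumerate}
\end{theorem}

The proofs in \cite{Li} rest on the volume entropy theorem \cite[Theorem 1.1]{LiAdv}, which is proved again and extended in \cite{LiII}. There $u$ is written as a logarithmic potential plus a polynomial. Volume growth keeps the polynomial from increasing, and completeness keeps it from decreasing along a ray; see also Zhang \cite{Zh}. We keep this outline. Most of the work in \cite{LiAdv,LiII} comes from the fact that the potential has no pointwise asymptotics in general. It is therefore averaged over balls of several sizes, and its exponential is estimated separately on annuli and on segments.

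We replace all of these estimates by the single inequality \eqref{eq:kernel}. It bounds the singularity of the kernel by a function of the angle alone, so the potential does have pointwise asymptotics on almost every ray. Length and volume can then be compared on one and the same ray. No averaged asymptotics, exponential integrability or volume entropy are needed. That potentials behave well on most rays is a classical principle, see Mizuta \cite{Mi}, and Ma and Qing \cite{MQ}, following Huber, have applied it to complete conformal metrics by means of thin sets. The version needed here follows from Fubini's theorem. Apart from textbook analysis, we use only the fundamental solution of $(-\Delta)^{n/2}$.

It is asked in \cite{Li} whether the barrier in Theorem \ref{thm:main} is sharp. Our kernel bound also gives an answer, which we have not seen elsewhere.

\begin{theorem}\label{thm:log}
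If $f\geq c(\log|x|)^{-2}$ near infinity for some $c>0$, then $f$ is not realizable. For every $\varepsilon>0$ there is a realizable $f$ such that $(\log|x|)^{2+\varepsilon}f$ has a positive limit at infinity.
\end{theorem}

Section \ref{sec:est} contains four lemmas, of which Theorem \ref{thm:main} needs only the first three. Theorems \ref{thm:main}, \ref{thm:KW} and \ref{thm:neg} are deduced in Section \ref{sec:proofs}. Section \ref{sec:sharp}, on which nothing else depends, proves Theorem \ref{thm:log}.

\section{Estimates along rays and a Pohozaev inequality}\label{sec:est}

Let $g=e^{2u}|dx|^2$ have finite total Q-curvature, and let $B_R$ be the Euclidean ball of radius $R$ about the origin. Put
$$\varphi:=\frac{Q_ge^{nu}}{\gamma_n},\qquad v(x):=\int_{\mr^n}\log\frac{1+|y|}{|x-y|}\,\varphi(y)\ud y,$$
so that $\alpha=\int\varphi$. The function $\varphi$ is smooth and integrable, and $(-\Delta)^{n/2}\log\frac1{|x|}=\gamma_n\delta_0$. Hence $v$ is smooth and $(-\Delta)^{n/2}(u-v)=0$. The metric is called \emph{normal} if $u-v$ is constant. For $\theta\in\ms^{n-1}$ define
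$$M(\theta):=\int_{\mr^n}\log\frac{2}{\bigl|\theta-y/|y|\bigr|}\,|\varphi(y)|\ud y\in[0,\infty].$$
Since $n\geq2$, the integral $\int_{\ms^{n-1}}\log\frac2{|\theta-\omega|}\ud\theta$ is finite, and it does not depend on $\omega\in\ms^{n-1}$. By Fubini's theorem, $M\in L^1(\ms^{n-1})$.

\begin{lemma}\label{lem:ray}
Suppose that $M(\theta)<\infty$. Then
\begin{enumerate}
\item[(i)] $|v(r\theta)|\leq2\|\varphi\|_{L^1}\log r+M(\theta)$ for $r\geq1$;
\item[(ii)] $v(r\theta)=(-\alpha+o(1))\log r$ as $r\to\infty$;
\item[(iii)] if $\varphi\geq0$ near infinity, then $v(r\theta)+\alpha\log r$ is bounded below for $r\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=r\theta$ and $y=\rho\omega$ with $r\geq1$, $\rho>0$ and $|\omega|=1$. Since $|\theta-\omega|\leq2$, we have the Dunkl--Williams inequality \cite{DW}
$$|x-y|^2=(r-\rho)^2+r\rho|\theta-\omega|^2\geq\tfrac14(r+\rho)^2|\theta-\omega|^2.$$
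Also $|x-y|\leq r+\rho$ and $\max\{r,1+\rho\}\leq r+\rho\leq r(1+\rho)$. Therefore
\begin{equation}\label{eq:kernel}
0\leq k(x,y):=\log\frac{r(1+\rho)}{|x-y|}\leq\log\min\{r,1+\rho\}+\log\frac2{|\theta-\omega|}.
\end{equation}
(The lower bound is the one used in \cite[Lemma 2.4]{Li}.) As $v(x)+\alpha\log r=\int k(x,y)\varphi(y)\ud y$, we get
$$|v(r\theta)+\alpha\log r|\leq\int_{\mr^n}\log\min\{r,1+|y|\}\,|\varphi(y)|\ud y+M(\theta).$$
The last integral is at most $\|\varphi\|_{L^1}\log r$, and it is $o(\log r)$ by dominated convergence. This proves (i) and (ii). In case (iii) the negative part $\varphi^-$ has compact support, and \eqref{eq:kernel} gives
\[
v(r\theta)+\alpha\log r\geq-\int_{\mr^n}\log(1+|y|)\,\varphi^-(y)\ud y-M(\theta)>-\infty.\qedhere
\]
\end{proof}

The next lemma is a known Liouville theorem, see \cite{Ar}. We include a proof.

\begin{lemma}\label{lem:liouville}
Let $P$ be smooth on $\mr^n$ with $\Delta^mP=0$. If $\int_{B_R}P^+\ud x$ grows at most polynomially in $R$, then $P$ is a polynomial.
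\end{lemma}

\begin{proof}
The average of $P$ over rotations is a smooth radial solution of the same equation, hence a polynomial in $|x|^2$. (Use induction on $m$: smooth radial harmonic functions are constant, and $\Delta|x|^{2j}=2j(2j+n-2)|x|^{2j-2}$.) So $\int_{B_R}P$ is a polynomial in $R$, and $\int_{B_R}|P|=2\int_{B_R}P^+-\int_{B_R}P$ grows at most polynomially. Thus $P$ is a tempered distribution. Since $|\xi|^{2m}\widehat P=0$, its Fourier transform is supported at the origin.
\end{proof}

We now compare length and volume along a ray.

\begin{lemma}\label{lem:key}
Suppose that $g$ is complete and that $|Q_g|\geq c|x|^s$ near infinity, where $c>0$ and $s\in\mr$. Then $g$ is normal and
$$1+\frac sn\leq\alpha\leq1.$$
If $Q_g\geq0$ near infinity, the first inequality is strict.
\end{lemma}

\begin{proof}
Since the total Q-curvature is finite,
\begin{equation}\label{eq:weight}
\int_{|x|\geq1}|x|^se^{nu}\ud x<\infty.
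\end{equation}
Hence $\int_{B_R}u^+\leq\int_{B_R}e^{nu}=O(R^{|s|})$. By Lemma \ref{lem:ray}(i), $\int_{B_R}|v|=O(R^n\log R)$. So $P:=u-v$ is a polynomial by Lemma \ref{lem:liouville}.

For almost every $\theta$ we have $M(\theta)<\infty$ and
\begin{equation}\label{eq:two}
\int_1^\infty r^{n-1+s}e^{nu(r\theta)}\ud r<\infty,\qquad \int_1^\infty e^{u(r\theta)}\ud r=\infty.
\end{equation}
The first statement in \eqref{eq:two} comes from \eqref{eq:weight} in polar coordinates. The second says that the ray has infinite length, which holds because $g$ is complete. For such $\theta$, Lemma \ref{lem:ray}(ii) gives
$$u(r\theta)=P(r\theta)+(-\alpha+o(1))\log r.$$
If the polynomial $r\mapsto P(r\theta)$ were not constant, then $u(r\theta)/\log r$ would tend to $+\infty$ or to $-\infty$. Either limit contradicts \eqref{eq:two}. So $P=P(0)$ on almost every ray, and hence everywhere.

On the same rays we now have $e^{u(r\theta)}=r^{-\alpha+o(1)}$, so \eqref{eq:two} gives $n+s-n\alpha\leq0$ and $\alpha\leq1$. If $Q_g\geq0$ near infinity, Lemma \ref{lem:ray}(iii) gives $e^{u(r\theta)}\geq c_\theta r^{-\alpha}$ with $c_\theta>0$. The first integral in \eqref{eq:two} can then converge only if $n+s-n\alpha<0$.
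\end{proof}

The last lemma is needed only for Theorem \ref{thm:KW}. It uses the symmetrization of Xu \cite{Xu}, with the sign observation made in \cite[Lemma 2.8]{Li}. Because the curvature is positive everywhere, we need neither a decomposition into annuli nor a special sequence of radii.

\begin{lemma}\label{lem:poh}
Suppose that $g$ is normal, and that $f=Q_g$ satisfies $f>0$ and $x\cdot\nabla f\geq-\frac n2f$ on $\mr^n$. Then $\alpha>1$.
\end{lemma}

\begin{proof}
Let $h:=\frac n2+x\cdot\nabla\log f$, so that $h\geq0$ and $h(0)>0$. Let
$$K(x,y):=\frac{|y|^2-|x|^2}{|x-y|^2}=1-\frac{2x\cdot(x-y)}{|x-y|^2}.$$
Differentiating $v$ gives $2x\cdot\nabla u=-\alpha+\int K(x,y)\varphi(y)\ud y$. Hence
$$\operatorname{div}(x\varphi)=\Bigl(h+\frac n2(1-\alpha)+\frac n2\int_{\mr^n}K(x,y)\varphi(y)\ud y\Bigr)\varphi.$$
Since $|K|\leq1+2|x|/|x-y|$, the function $K(x,y)\varphi(x)\varphi(y)$ is integrable on $B_R\times\mr^n$. Its integral over $B_R\times B_R$ vanishes by antisymmetry, and it is non-negative on $B_R\times(\mr^n\setminus B_R)$. If $\alpha\leq1$, the divergence theorem therefore gives
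$$R\int_{\partial B_R}\varphi\ud\sigma\geq\int_{B_R}h\varphi\ud x\geq\int_{B_1}h\varphi\ud x>0\qquad\text{for all }R\geq1.$$
Dividing by $R$ and integrating in $R$ contradicts $\varphi\in L^1(\mr^n)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

In each proof, assume that $f=Q_g$ for a complete metric $g=e^{2u}|dx|^2$ with finite total Q-curvature.

\medskip
{\bf Proof of Theorem \ref{thm:main}:} Lemma \ref{lem:key} with $s=0$ gives $1<\alpha\leq1$, which is absurd. \qed

\medskip
{\bf Proof of Theorem \ref{thm:KW}:} The hypothesis says that $r^{n/2}f(r\theta)$ is non-decreasing in $r$. Hence $f(x)\geq(\min_{\partial B_1}f)\,|x|^{-n/2}$ for $|x|\geq1$. By Lemma \ref{lem:key}, $g$ is normal and $\alpha\leq1$. This contradicts Lemma \ref{lem:poh}. \qed

\medskip
{\bf Proof of Theorem \ref{thm:neg}:} In case (a), Lemma \ref{lem:key} with $s=-n$ gives $\alpha\geq0$. But $f\leq0$ and $f\not\equiv0$, so $\alpha<0$. In case (b), the lemma gives $1+\frac sn\leq1$, although $s>0$. \qed

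\section{The sharp barrier}\label{sec:sharp}

{\bf Proof of Theorem \ref{thm:log}:} Suppose that $g$ is complete with finite total Q-curvature and that $Q_g\geq c(\log|x|)^{-2}$ near infinity. By Lemma \ref{lem:key} with $s=-1$, $g$ is normal and $\alpha\leq1$. For $r\geq1$ set
$$W(r):=\int_{\mr^n}\log\min\{r,1+|y|\}\,\varphi^+(y)\ud y=\int_1^r\Bigl(\int_{1+|y|>t}\varphi^+(y)\ud y\Bigr)\frac{\mathrm{d}t}{t}.$$
In the notation of \eqref{eq:kernel}, $|x-y|\leq2\max\{r,1+\rho\}$, so $k\geq\log\min\{r,1+\rho\}-\log2$. Apply this bound to $\varphi^+$, and apply \eqref{eq:kernel} to the compactly supported function $\varphi^-$. We obtain
$$u(r\theta)\geq W(r)-\log r-M(\theta)-C\qquad(r\geq1),$$
with $C$ independent of $r$ and $\theta$. Now $\int_{\ms^{n-1}}e^{-nM}\ud\theta>0$ and $W$ is non-decreasing. So there is $c_1>0$ such that, for large $r$,
$$rW'(r)\geq\int_{|y|>r}\varphi\ud y\geq c_1\int_r^\infty\frac{e^{nW(\rho)}}{\rho(\log\rho)^2}\ud\rho\geq c_1\frac{e^{nW(r)}}{\log r}.$$
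That is, $(e^{-nW})'\leq-nc_1/(r\log r)$. Integrating makes $e^{-nW}$ negative for large $r$, a contradiction. (This last step is the one in Atkinson's oscillation criterion \cite{At}.)

For the examples, put $t=\log|x|$ and fix $b\geq-1$ with $b\neq0$. Let $u$ be a smooth radial function equal to $-t+b\log t$ for $|x|\geq e$. The metric $e^{2u}|dx|^2$ is complete because $\int_1^\infty t^b\ud t=\infty$. On radial functions,
$$(-\Delta)^{\frac n2}=|x|^{-n}\prod_{j=0}^{n/2-1}\bigl(4j^2-\partial_t^2\bigr).$$
With $a_n:=\prod_{j=1}^{n/2-1}4j^2$ (so $a_2=1$), it follows that
$$(-\Delta)^{\frac n2}u=(a_nb+o(1))\,|x|^{-n}t^{-2},\qquad Q_g=(a_nb+o(1))\,t^{-2-nb}.$$
The first expression is integrable at infinity, so the total Q-curvature is finite. Take $b=\varepsilon/n$. \qed

\begin{remark}
For $b=-1$ the example has $Q_g=(-a_n+o(1))(\log|x|)^{n-2}$. So Theorem \ref{thm:neg}(b) fails for $s=0$, and the sign condition in the last assertion of Lemma \ref{lem:key} cannot be dropped. Examples in the borderline case $\alpha=1$ are also discussed in the final section of \cite{LiAdv}.
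\end{remark}

\end{document}
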